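\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\U{{\cal U}}
\def\rk{\mathop{\rm rk}\nolimits}
\def\rank{\mathop{\rm rank}\nolimits}
\def\qed{\hfill$\Box$\bigskip}
\def\pf{{\noindent{\bf Proof \hspace{2mm}}}}

\begin{document}

\title{Orderable Poincar\'e duality groups of dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boyer, Rolfsen and Wiest proved that the group of a compact $P^2$-irreducible
$3$-manifold is left-orderable as soon as it has a non-trivial left-orderable
quotient. We extend this criterion to every $3$-dimensional Poincar\'e duality
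group which is virtually left-orderable, is virtually residually $p$, or
satisfies the strong Atiyah conjecture. In particular it holds for the linear
ones. No finiteness condition is placed on subgroups: we prove that these
groups are almost coherent, and that their subgroups of infinite index are
locally indicable. Whether the criterion holds for all $3$-dimensional
Poincar\'e duality groups is left open.
\end{abstract}

\section{Introduction}\label{intro}

A {\it left-ordering} of a group is a total order preserved by left
multiplication, and a group possessing one is {\it left-orderable}. A group is
{\it locally indicable} if each of its non-trivial finitely generated
subgroups $H$ has first Betti number $b_1(H)>0$. It is {\it residually $p$},
for a prime $p$, if its normal subgroups of $p$-power index intersect
trivially. It has a property {\it virtually} if some subgroup of finite index
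has that property.

Let $M$ be a compact, connected, $P^2$-irreducible $3$-manifold with
$\pi_1(M)\neq 1$. Boyer, Rolfsen and Wiest \cite[Theorem 1.1]{BRW}, adapting
an argument of Howie and Short \cite{HS}, showed that $\pi_1(M)$ is
left-orderable exactly when it maps non-trivially to a left-orderable group.
They also showed that if $\pi_1(M)$ fails to be virtually left-orderable, then
$M$ is closed and orientable and $\pi_1(M)$ contains no $\Z^2$. It is now known,
by work of Agol \cite{Ag}, that this failure never occurs.

Our aim is to replace the manifold by the duality which its group satisfies. A
{\it $PD_3$ group} is a group $G$ of type $FP$ such that $H^i(G;\Z G)$ is
infinite cyclic for $i=3$ and zero otherwise. The groups of closed aspherical
$3$-manifolds are examples, and it is a long-standing question of Wall whether
there are any others; see \cite{Hi}. Here is our main result.

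\begin{thm}\label{main}
Let $G$ be a $PD_3$ group.\\
$(1)$ $G$ is left-orderable if and only if it has a non-trivial homomorphism
to a left-orderable group and is virtually left-orderable.\\
$(2)$ If $G$ is virtually residually $p$ for some prime $p$, or satisfies the
strong Atiyah conjecture, then $G$ is left-orderable if and only if it has a
non-trivial homomorphism to a left-orderable group.\\
$(3)$ If $G$ is virtually residually $p$ but not virtually left-orderable,
then $G$ is orientable and contains no $\Z^2$.
\end{thm}

Finitely generated linear groups are virtually residually $p$ for some $p$
\cite[Theorem 4.7]{We}. Thus both parts of the theorem of Boyer, Rolfsen and
Wiest hold for every linear $PD_3$ group. The groups of compact $3$-manifolds
are virtually residually $p$ by Aschenbrenner and Friedl \cite{AF}, and the last
cases of their linearity have recently been settled by Wise \cite{Wi} and by Wu
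and Ye \cite{WY}.

The proof in \cite{BRW} rests on Scott's compact core theorem \cite{Sc1}, which
has no known counterpart for $PD_3$ groups. Call a group {\it almost coherent}
if all its finitely generated subgroups are of type $FP_2$. The closest earlier
work is that of Kapovich and Kleiner \cite{KK}, who found a substitute for the
core of a subgroup already known to be $FP_2$ (theorem \ref{KK} below). The
criterion for almost coherent $PD_3$ groups follows from their result. Almost
coherence is itself an open problem, however, and is taken as a hypothesis in,
for instance, \cite{BB}. We shall deduce it from orderability. The rank gap in
the next statement is a weak form of the Atiyah conjecture, defined in
\S\ref{ranks}.

\begin{thm}\label{sub}
For a subgroup $K$ of infinite index in a $PD_3$ group, the following are
equivalent:\\
$(1)$ $K$ is locally indicable;\\
$(2)$ $K$ is left-orderable;\\
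$(3)$ $K$ is virtually left-orderable;\\
$(4)$ $K$ has a rank gap;\\
$(5)$ $K$ is almost coherent.\\
Moreover, they all hold if $K$ is virtually residually $p$ for some prime $p$.
\end{thm}

\begin{cor}\label{coh}
Let $G$ be a $PD_3$ group which is virtually left-orderable, is virtually
residually $p$, or satisfies the strong Atiyah conjecture. Then $G$ is almost
coherent. It is locally indicable if and only if $b_1(G)>0$, and in that case
it contains the group of a closed aspherical surface.
\end{cor}

Two ingredients enter the proofs, which are given in \S\ref{lo}. In
\S\ref{duality} we show that a finitely generated subgroup $H\neq1$ of infinite
index in any $PD_3$ group has $L^2$-Betti numbers
$b^{(2)}_2(H)\leqslant b^{(2)}_1(H)$. This takes the place of the inequality
$\chi\leqslant 0$ for a compact core, and bounds the von Neumann dimension of
the relation module of $H$. The lemmas of \S\ref{ranks} turn such a bound into
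finite generation. That idea is due to Jaikin-Zapirain and Linton \cite{JL},
who applied it to locally indicable groups of cohomological dimension two by
means of division rings. For us local indicability is the conclusion, and we use
instead a theorem of Linnell on left-orderable groups.

In \S\ref{virtual} we treat virtual orderability. In \S\ref{convex} we prove a
relative form of the criterion, which applies in particular to closed
hyperbolic $3$-manifolds.

\begin{thm}\label{rel}
Let $G$ be an almost coherent $PD_3$ group containing no $\Z^2$, and let $A$ be
a maximal cyclic subgroup. Then $A$ is convex in some left-ordering of $G$ if
and only if $G$ has an order-preserving action on a totally ordered set in
which some point is fixed by $A$ but not by $G$. If $b_1(G)\geqslant2$, this is
so for every $A$.
\end{thm}

Theorem \ref{main} falls short of the statement one would most like to have,
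and we have not been able to answer the following.

\begin{ques}\label{all}
{\rm Is every $PD_3$ group with a non-trivial left-orderable quotient
left-orderable? What if it is residually finite?}
\end{ques}

By theorem \ref{sub}, a counterexample would be a torsion-free group whose
integral group ring has non-zero elements of arbitrarily small von Neumann
rank.

\begin{ques}
{\rm Is every left-orderable $PD_3$ group the fundamental group of a closed
$3$-manifold?}
\end{ques}

\section{Ordered groups and ranks}\label{ranks}

We use two standard facts about orderings. Locally indicable groups are
left-orderable (Burns and Hale \cite{BH}), and each of these two classes is
closed under subgroups and extensions.

Our reference for $L^2$-invariants is \cite[Chapters 6 and 8]{Lu2}. For a
countable group $H$, let $\U(H)\supset\Z H$ be the algebra of operators
affiliated to the group von Neumann algebra. Every $\U(H)$-module has a
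dimension in $[0,\infty]$, with $\dim\U(H)=1$. Dimension is additive in short
exact sequences, and the dimension of a directed union is the supremum of the
dimensions of its terms. The $L^2$-Betti numbers are
$$b_n^{(2)}(H)=\dim H_n(H;\U(H))=\dim H^n(H;\U(H));$$
see \cite[\S2]{PT} for the second equality. On passing to a subgroup of finite
index they are multiplied by the index. If $h\in H$ has infinite order, then
$h-1$ is invertible in $\U(H)$.

The {\it rank} $\rk(B)$ of a matrix $B$ over $\Z H$ is the dimension of the
left $\U(H)$-module spanned by its rows. Equivalently, it is the von Neumann
dimension of the closed image of right multiplication by $B$ on a sum of copies
of $\ell^2(H)$. It is unchanged when $H$ is enlarged, it is positive if
$B\neq0$, and it is at least the rank of any submatrix.

We say that $H$ has a {\it rank gap} if there is an $\varepsilon>0$ such that
$\rk(a)\geqslant\varepsilon$ for all non-zero $a\in\Z H$. This property passes
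to subgroups. For a torsion-free group the {\it strong Atiyah conjecture}
asserts that all ranks are integers, so it gives a gap with $\varepsilon=1$.

\begin{thm}\label{linnell} {\rm (Linnell \cite{Li})}
If $H$ is left-orderable, then $\rk(a)=1$ for every non-zero $a\in\Z H$.
\end{thm}

\pf We recall the argument. After multiplying on the left by a group element,
we may assume that $1$ is the least element of the support of $a$. Let $V$ and
$V_+$ be the closed spans in $\ell^2(H)$ of $\{ga:g\geqslant1\}$ and
$\{ga:g>1\}$. Every vector in $V_+$ vanishes at $1$, so $V_+\neq V$. Choose a
unit vector $u\in V$ orthogonal to $V_+$. For $g>1$ we have $gV\subset V_+$,
and hence $gu\perp u$. The translates of $u$ are therefore orthonormal, and the
closure of $\ell^2(H)a$ contains a copy of $\ell^2(H)$. \qed

\begin{cor}\label{gap}
A countable, virtually left-orderable group has a rank gap.
\end{cor}

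\pf Let $H_0$ be left-orderable and of index $m$ in $H$. Right multiplication
by a non-zero $a$ on $\Z H\cong(\Z H_0)^m$ is given by a non-zero matrix over
$\Z H_0$, whose rank over $H_0$ is $m\rk(a)$. One of its entries has rank $1$,
so $\rk(a)\geqslant1/m$. \qed

For a projective left $\Z H$-module $P$, not assumed finitely generated, put
$$\delta(P)=\dim\big(\U(H)\otimes_{\Z H}P\big),\qquad
\rho(P)=\rank_{\Z}\big(\Z\otimes_{\Z H}P\big).$$
In the next two proofs we regard $P$ as a direct summand of a free module $F$,
with coordinate functions $\kappa_i:F\to\Z H$.

\begin{lemma}\label{fg}
If $H$ has a rank gap and $\delta(P)<\infty$, then $P$ is finitely generated.
\end{lemma}

\pf Let $\varepsilon$ be the gap. Choose $x_1,\dots,x_n\in P$ whose images
span a submodule $V\subset\U(H)\otimes P$ with
$\dim V>\delta(P)-\varepsilon$. Let $F_0\subset F$ be the summand spanned by
the finitely many basis elements which occur in the $x_j$.

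Consider a coordinate $\kappa_i$ belonging to any other basis element. The
induced map $\U(H)\otimes P\to\U(H)$ kills $V$, so its image has dimension less
than $\varepsilon$. For each $x\in P$ this image contains $\U(H)\kappa_i(x)$.
Thus $\rk\kappa_i(x)<\varepsilon$, which forces $\kappa_i(x)=0$. It follows
that $P\subset F_0$, and so the projection $F\to P$ maps the finitely generated
module $F_0$ onto $P$. \qed

Next we compare $\rho$ with $\delta$ in two situations. The first uses a
familiar property of finite $p$-quotients; compare \cite{BLLS}.

\begin{lemma}\label{resp}
If $H$ is residually $p$, then $\rho(P)\leqslant\delta(P)$.
\end{lemma}

\pf Let $n\leqslant\rho(P)$ be a positive integer. Since $\Z\otimes P$ is a
direct summand of the free abelian group $\Z\otimes F$, there are
$x_1,\dots,x_n\in P$ whose images in $\F_p\otimes F$ are linearly independent.
The matrix of their coordinates has an $n\times n$ submatrix $B$ whose
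augmentation is invertible modulo $p$.

Choose a descending chain of normal subgroups $N_k$ of $p$-power index in $H$
with trivial intersection. The augmentation ideal of $\F_p[H/N_k]$ is
nilpotent, so $B$ is invertible over this ring. Hence the integer matrix $B_k$
by which $B$ acts on $\Z[H/N_k]^n$ is non-singular. L\"uck's approximation
theorem \cite{Lu1} states that
$$\rk(B)=\lim_{k\to\infty}\frac{\rank_{\Q}B_k}{[H:N_k]},$$
and this limit is $n$. Therefore $\delta(P)\geqslant n$. \qed

\begin{lemma}\label{bass} {\rm (Eckmann)}
If $H$ has cohomological dimension at most $2$ and $P$ is finitely generated,
then $\rho(P)=\delta(P)$.
\end{lemma}

\pf Represent $P$ by an idempotent matrix over $\Z H$, and let $t\in\Z H$ be
the sum of its diagonal entries. Then $\delta(P)$ is the coefficient of $1$ in
$t$, while $\rho(P)$ is the sum of all the coefficients. Eckmann \cite{Ec}
proved the Bass conjecture for groups of cohomological dimension at most $2$:
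the coefficients of $t$ sum to zero over each conjugacy class of elements of
infinite order. As $H$ is torsion-free, the lemma follows. \qed

\section{Subgroups of Poincar\'e duality groups}\label{duality}

Background for this section may be found in \cite{Bi} and \cite{Hi}. A $PD_3$
group $G$ is finitely generated, torsion-free and one-ended, and its subgroups
of finite index are again $PD_3$ groups. It is {\it orientable} if it acts
trivially on $H^3(G;\Z G)$, which is true of a subgroup of index at most $2$.
In the orientable case there are isomorphisms
$H_i(G;N)\cong H^{3-i}(G;N)$, natural in the module $N$.

\begin{thm}\label{strebel} {\rm (Strebel \cite{St})}
A subgroup of infinite index in a $PD_3$ group has cohomological dimension at
most $2$. \qed
\end{thm}

The following result is not needed for theorems \ref{main} and \ref{sub}, but
we shall use it in their applications.

\begin{thm}\label{KK} {\rm (Kapovich--Kleiner \cite{KK})}
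Let $H$ be a one-ended subgroup of type $FP_2$ and of infinite index in a
$PD_3$ group. Then $H$ contains groups $S_1,\dots,S_k$ of closed aspherical
surfaces, $k\geqslant1$, such that $(H,\{S_i\})$ is a $3$-dimensional
Poincar\'e duality pair. \qed
\end{thm}

We come to the inequality which replaces the compact core. It requires only
finite generation.

\begin{prop}\label{half}
If $H$ is a non-trivial, finitely generated subgroup of infinite index in a
$PD_3$ group $G$, then $b_2^{(2)}(H)\leqslant b_1^{(2)}(H)$.
\end{prop}

\pf Intersecting $H$ with a subgroup of finite index in $G$ multiplies both
sides by the same number, so we may take $G$ to be orientable. Write
$\U=\U(H)$, and consider the module
$$J=\{f:G\to\U\;\mid\;f(xh)=f(x)h\mbox{ for all }x\in G,\ h\in H\}.$$
Here $\U$ acts on the left, and $G$ acts on the right by $(fg)(x)=f(gx)$. Let
$I\subset J$ consist of the functions supported on finitely many cosets $xH$.
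Thus $I$ is induced and $J$ is coinduced from the right $\Z H$-module $\U$.
Shapiro's lemma and duality give isomorphisms
$$H_2(H;\U)\cong H_2(G;I)\cong H^1(G;I),\qquad H^1(G;J)\cong H^1(H;\U),$$
which are $\U$-linear by naturality. In view of the exact sequence
$$(J/I)^G\longrightarrow H^1(G;I)\longrightarrow H^1(G;J),$$
it suffices to prove that $(J/I)^G=0$.

Fix a finite generating set of $G$, and let $\Gamma$ be the Cayley graph in
which $x$ is joined to $sx$ for each generator $s$. The group $H$ acts freely
on $\Gamma$ on the right, and $\Gamma/H$ is connected and locally finite.
Suppose that $f\in J$ satisfies $fs-f\in I$ for every generator $s$. Then the
edges at whose ends $f$ takes different values form finitely many $H$-orbits.
Delete these edges. On each component $W$ of what remains, $f$ has a constant
value $u$. We claim that either $u=0$ or $W$ is finite.

Suppose first that $Wh=W$ for some $h\neq1$ in $H$. Then $u(h-1)=0$. Since $h$
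has infinite order, $h-1$ is invertible in $\U$, and so $u=0$.

Otherwise the translates $Wh$ are pairwise disjoint. In this case $W$ meets
each coset $xH$ at most once, so only finitely many deleted edges touch $W$. As
$G$ is one-ended, $W$ is finite or has finite complement. The latter is
impossible, because $H\neq1$ and the complement contains a translate of $W$.
This proves the claim.

The components $W$ project onto the components of a graph obtained from
$\Gamma/H$ by deleting finitely many edges. That graph has only finitely many
components, so the finite $W$ together meet only finitely many cosets. By the
claim, $f\in I$. \qed

\section{Left-orderability and coherence}\label{lo}

By theorem \ref{strebel} and proposition \ref{half}, a subgroup $K$ of infinite
index in a $PD_3$ group satisfies the following condition.

\bigskip\noindent
$(*)$ $K$ is countable, and each non-trivial finitely generated subgroup $H$ of
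$K$ has cohomological dimension at most $2$ and satisfies
$b_2^{(2)}(H)\leqslant b_1^{(2)}(H)$.
\bigskip

\noindent We shall prove theorem \ref{sub} for any such $K$.

\begin{lemma}\label{key}
Let $K$ satisfy $(*)$, and let $H\neq1$ be a finitely generated subgroup.\\
$(1)$ If $H$ has a rank gap, then $H$ is of type $FP_2$.\\
$(2)$ If $H$ is of type $FP_2$, or is residually $p$, then $b_1(H)>0$.
\end{lemma}

\pf A choice of $d$ generators of $H$ gives an exact sequence
$$0\longrightarrow P\longrightarrow(\Z H)^d\longrightarrow\Z H
\longrightarrow\Z\longrightarrow0.$$
The relation module $P$ is projective, since $H$ has cohomological dimension at
most $2$, and it is finitely generated exactly when $H$ is of type $FP_2$. The
complex
$$0\longrightarrow\U(H)\otimes P\longrightarrow\U(H)^d\longrightarrow\U(H)
\longrightarrow0$$
computes $H_*(H;\U(H))$, and its last map is onto because $H$ has an element of
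infinite order. The image of $\U(H)\otimes P$ therefore has dimension
$d-1-b_1^{(2)}(H)$. Adding the dimension of the kernel, we obtain
$$\delta(P)=d-1-b_1^{(2)}(H)+b_2^{(2)}(H)\leqslant d-1.$$
Part (1) now follows from lemma \ref{fg}.

Under either hypothesis of part (2), lemma \ref{bass} or lemma \ref{resp} gives
$\rho(P)\leqslant\delta(P)\leqslant d-1$. Since $H_1(H;\Z)$ is the cokernel of
$\Z\otimes P\to\Z^d$, we conclude that $b_1(H)\geqslant1$. \qed

\noindent{\bf Proof of theorem \ref{sub}}\hspace{2mm}
The implication $(1)\Rightarrow(2)$ is the theorem of Burns and Hale,
$(2)\Rightarrow(3)$ is trivial, and $(3)\Rightarrow(4)$ is corollary \ref{gap}.
A rank gap passes to subgroups, so lemma \ref{key}(1) gives
$(4)\Rightarrow(5)$. Lemma \ref{key}(2) gives $(5)\Rightarrow(1)$.

Finally, suppose that $K$ has a residually $p$ subgroup $K_0$ of finite index.
Every subgroup of $K_0$ is residually $p$, so $K_0$ is locally indicable by
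lemma \ref{key}(2). Hence $K_0$ is left-orderable, and $K$ satisfies (3). \qed

\noindent{\bf Proof of theorem \ref{main}(1) and (2)}\hspace{2mm}
Only sufficiency needs proof. Let $K$ be the kernel of a non-trivial
homomorphism from $G$ to a left-orderable group. The quotient $G/K$ is
non-trivial and left-orderable, hence infinite. If $G$ is virtually
left-orderable or virtually residually $p$, then so is $K$. If $G$ satisfies
the strong Atiyah conjecture, then $K$ has a rank gap. In each case $K$ is
left-orderable by theorem \ref{sub}, and therefore so is the extension $G$.
\qed

\noindent{\bf Proof of corollary \ref{coh}}\hspace{2mm}
Subgroups of finite index in $G$ are of type $FP$. Those of infinite index are
almost coherent and locally indicable by theorem \ref{sub}. Thus $G$ is almost
coherent. If $b_1(G)>0$, then $G$ maps onto $\Z$ with locally indicable kernel,
so $G$ is locally indicable. The converse is clear.

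Suppose that $G$ maps onto $\Z$. By a theorem of Bieri and Strebel \cite{BS} on
groups of type $FP_2$, it is an HNN extension whose vertex group $V$ and edge
group $C$ are finitely generated and lie in the kernel. Theorem \ref{strebel}
gives $H_3(V;\F_2)=0$, so the Mayer--Vietoris sequence embeds
$H_3(G;\F_2)\cong\F_2$ in $H_2(C;\F_2)$. In particular $C$ is not free. By the
theorems of Grushko and Stallings it has a finitely generated, one-ended free
factor. This factor is of type $FP_2$, and theorem \ref{KK} provides a surface
subgroup. \qed

The case of manifolds with boundary has the following counterpart.

\begin{cor}
Let $(K,\{S_i\})$ be a $3$-dimensional Poincar\'e duality pair with non-empty
boundary. If $K$ is virtually left-orderable or virtually residually $p$, then
$K$ is locally indicable.
\end{cor}

\pf The double of $K$ along the $S_i$ is a $PD_3$ group \cite{BE} in which $K$
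has infinite index. Apply theorem \ref{sub}. \qed

\begin{exam}
{\rm Let $G$ be the group of the closed orientable flat $3$-manifold with
finite first homology. It is linear and virtually $\Z^3$, but it is not
left-orderable \cite[Theorem 1.3]{BRW}. So the homomorphism cannot be dropped
from theorem \ref{main}(1). The group $G\times\Z$ is linear, is virtually
left-orderable and maps onto $\Z$, yet it is not left-orderable. Thus parts (1)
and (2) fail in dimension four.}
\end{exam}

\begin{rem}
{\rm Countable groups of homological dimension one also satisfy $(*)$. If such
a group is of type $FP_2$, its augmentation ideal is flat and finitely
presented, hence projective, and the group is free by Stallings' theorem. So
our proof shows that a group of homological dimension one which is virtually
left-orderable, or virtually residually $p$, is locally free. It is conjectured
that no such hypothesis is needed; see \cite{KLL}. There, as in question
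\ref{all}, the missing step is the finite generation of a projective relation
module with finite $\delta$.}
\end{rem}

\section{Virtual orderability}\label{virtual}

Recall that a subgroup is {\it separable} if it is an intersection of subgroups
of finite index. The number of ends $e(G,B)$ of a pair of groups, with $G$
finitely generated, is that of the quotient of a Cayley graph of $G$ by $B$. If
$G$ is an orientable $PD_3$ group and $B\cong\Z^2$, then $e(G,B)=2$; see
\cite{KR}.

\begin{thm}\label{scott} {\rm (Scott \cite{Sc2})}
Let $B$ be a finitely generated, separable subgroup of a finitely generated
group $G$, with $e(G,B)\geqslant2$. Then some subgroup of finite index in $G$
splits non-trivially over $B$. \qed
\end{thm}

The next lemma is a standard consequence.

\begin{lemma}\label{torus}
A residually finite, orientable $PD_3$ group $G$ which contains $\Z^2$ has a
subgroup of finite index with positive first Betti number.
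\end{lemma}

\pf Let $B$ be a maximal abelian subgroup containing the given $\Z^2$. If $B$
has finite index we are done. Otherwise $B$ has cohomological dimension $2$. A
torsion-free abelian group of rank $r$ has cohomological dimension $r$ if it is
finitely generated and $r+1$ if not \cite{Bi}, so $B\cong\Z^2$. Being its own
centralizer in a residually finite group, $B$ is separable. By theorem
\ref{scott}, a subgroup $G_1$ of finite index splits over $B$.

If the splitting is an HNN extension, then $b_1(G_1)>0$. Suppose instead that
$G_1=X*_BY$ with $B\neq X,Y$. By separability there is a finite quotient of
$G_1$ in which the images satisfy $\bar B\neq\bar X,\bar Y$. Then $G_1$ maps
onto $\bar X*_{\bar B}\bar Y$, which is infinite and virtually free. Hence a
subgroup of finite index maps onto $\Z$. \qed

\noindent{\bf Proof of theorem \ref{main}(3)}\hspace{2mm}
Each subgroup of finite index in $G$ is a virtually residually $p$, $PD_3$
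group which is not left-orderable. By part (2) of the theorem, its first Betti
number is zero.

Duality modulo $2$ gives $\chi(G)=0$. If $G$ were non-orientable, we would have
$b_3(G)=0$ and so $b_1(G)=1+b_2(G)>0$. Thus $G$ is orientable. It is also
residually finite, so by lemma \ref{torus} it contains no $\Z^2$. \qed

\section{Convex subgroups}\label{convex}

A subgroup $A$ of a group $K$ is {\it relatively convex} if $K/A$ has a
$K$-invariant total order. We use the following relative version of the theorem
of Burns and Hale.

\begin{thm}\label{ADS} {\rm (Antol\'{\i}n--Dicks--\v{S}uni\'c \cite{ADS})}
Suppose that for every non-empty finite set $X\subset K\setminus A$, the group
$\langle A,X\rangle$ has a proper relatively convex subgroup containing $A$.
Then $A$ is relatively convex in $K$. \qed
\end{thm}

\begin{lemma}\label{two}
Let $G$ be an almost coherent $PD_3$ group containing no $\Z^2$. Every finitely
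generated, non-cyclic subgroup $H$ of infinite index has $b_1(H)\geqslant2$.
\end{lemma}

\pf If $H$ is a non-trivial free product, apply lemma \ref{key}(2) to each
factor. Otherwise $H$ is one-ended, and theorem \ref{KK} makes it part of a
Poincar\'e duality pair. The boundary groups $S_i$ contain no $\Z^2$, so
$\chi(S_i)<0$. Duality modulo $2$ gives $2\chi(H)=\sum_i\chi(S_i)<0$. Hence
$b_1(H)=1+b_2(H)-\chi(H)\geqslant2$. \qed

\noindent{\bf Proof of theorem \ref{rel}}\hspace{2mm}
If $A$ is convex in a left-ordering, the action of $G$ on $G/A$ is of the
required kind.

Conversely, given such an action, let $K\supset A$ be the stabilizer of the
point in question. Then $K$ is a proper, relatively convex subgroup of $G$. It
has infinite index, since a finite orbit in a totally ordered set is a single
point. For non-empty finite $X\subset K\setminus A$, the group
$H=\langle A,X\rangle$ is not cyclic, by the maximality of $A$. By lemma
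\ref{two} there is a non-zero homomorphism $H\to\Z$ which kills $A$, and its
kernel is a proper relatively convex subgroup of $H$. Theorem \ref{ADS} shows
that $A$ is relatively convex in $K$. Combining invariant orders on $G/K$,
$K/A$ and $A$ lexicographically, we get a left-ordering of $G$ in which $A$ is
convex.

If $b_1(G)\geqslant2$, some non-zero homomorphism $G\to\Z$ kills $A$, and the
resulting action by translations satisfies the hypothesis. \qed

\end{document}
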